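\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Pm}{\mathcal P^-}
\newcommand{\Pp}{\mathcal P^+}

\title{{\bf Lions' maximal regularity problem for fully nonlinear equations with superquadratic Hamiltonians, including the critical case}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the maximal $L^q$-regularity estimate conjectured by P.-L. Lions for viscous Hamilton-Jacobi equations when the diffusion is an arbitrary uniformly elliptic operator and the Hamiltonian grows like $|Du|^m$, $m>2$. Both stationary and parabolic equations are treated, down to and including the critical exponent. We require $q$ to exceed the exponent of the $L^p$ theory of Pucci equations, and show that a restriction of this kind is necessary. The proof rests on convexity and on extremal equations with gradient terms.
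\end{abstract}

\section{Introduction}

This paper solves the maximal $L^q$-regularity problem for the equation
\begin{equation}\label{eq:main}
u_t+F(x,t,D^2u)+H(x,t,Du)=f(x,t)
\end{equation}
and for its stationary version, in the range of $q$ described below. Here $x\in\mathbb R^n$, $n\ge2$, $F$ is uniformly elliptic, and $H$ grows like $|Du|^m$ with $m>2$. The question is whether an $L^q$ bound for $f$ gives separate $L^q$ bounds for $|Du|^m$ and for $u_t+F(x,t,D^2u)$. Put $N=n$ in the stationary case, $N=n+2$ in the parabolic case, and
\[
m'=\frac m{m-1},\qquad q_c=\frac N{m'},\qquad \alpha=\frac{m-2}{m-1}=2-m'=2-\frac N{q_c}.
\]
The scaling $u\mapsto r^{-\alpha}u(rx,r^2t)$ preserves the structure of \eqref{eq:main} and the $L^{q_c}$ norm of $f$. When the diffusion is the Laplacian, P.-L. Lions conjectured that the answer is positive for $q>q_c$; see \cite{CG1,CG2} for the history and for the connection with mean field games.

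For the stationary periodic equation with the Laplacian the conjecture was proved by Cirant and Goffi \cite{CG1}, with a complement in \cite{Go1}. Cirant and Verzini \cite{CV} obtained local estimates for linear operators with continuous Sobolev coefficients, and Kong \cite{Ko} recently treated the critical exponent for the periodic equation. For the parabolic equation with the Laplacian, partial results are in \cite{CG2}, and the range $q>q_c$ for $m>2$ was reached by Cirant \cite{Ci}. The arguments in this line of work, such as the integral Bernstein method and duality with a Fokker-Planck equation, use integration by parts. For fully nonlinear operators, Goffi \cite{Go2} proved Calder\'on-Zygmund estimates under at most quadratic growth in $Du$. For $m>2$ there are H\"older estimates when $f$ is bounded \cite{CDLP,CS}, and solvability results for extremal equations with small data \cite{KS2}. To our knowledge, maximal regularity for fully nonlinear equations with $m>2$ was open.

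We prove in Theorem \ref{th:main} that solutions of \eqref{eq:main} satisfy the interior a priori estimate
\begin{equation}\label{eq:goal}
\||Du|^m\|_{L^q}\le C\qquad\mbox{whenever } q\ge q_c\mbox{ and }q>p_0 .
\end{equation}
Here $p_0$ is the exponent of the $L^p$ theory of Pucci equations; $p_0<n$ in the stationary case and $p_0<n+1$ in the parabolic case. The operator $F$ need not be convex, concave or homogeneous. If it is convex or concave, $u_t$ and $D^2u$ are bounded in $L^q$ as well. The Hamiltonian can be any convex function comparable to $|Du|^m$, and certain nonconvex ones are allowed. Only continuity in $(x,t)$ is required. In the stationary case $C$ is independent of $u$, and in the parabolic case it depends on $u$ only through its oscillation. For $q=q_c$ it depends on the modulus of integrability of $|f|^{q}$.

The condition $q>p_0$ is automatic for parabolic equations with $m\ge n+2$, and it can be dropped for linear operators with continuous coefficients (Remark \ref{rem:linear}). As far as we know, the critical parabolic estimate is new even for the Laplacian. In general the condition cannot be dropped: for each $q\in[q_c,n)$, estimate \eqref{eq:goal} fails for some stationary Pucci equation (Remark \ref{rem:sharp}).

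The main idea comes from \'Swi\k{e}ch's proof \cite{S} of the Aleksandrov-Bakelman-Pucci maximum principle in a critical case. There, convex duality replaces an unbounded drift by a convex function of the gradient and an integrable source. The source is then removed by subtracting a solution of an extremal equation which itself carries a convex gradient term. That equation is solvable because of a borderline embedding, and convexity separates the two gradients. We use the same scheme, with the Sobolev embedding $W^{2,q_c}\subset W^{1,mq_c}$ in place of the Trudinger-Moser inequality. It gives a single function $w$, small in $C^\alpha$, such that $u-w$ and $u+w$ are a subsolution and a supersolution of equations with no source. This takes the place of integration by parts. We then show that such a pair improves its oscillation at a rate better than $r^\alpha$, uniformly in the viscosity. Consequently the $C^\alpha$ seminorm of $u$ is small at small scales, and a pointwise gradient estimate absorbs the Hamiltonian.

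Several other ingredients have known origins. The series defining $w$ is a form of the iterated comparison functions of \cite{KS1}. The doubling of variables is a version of the weak Bernstein method \cite{Ba,IL}. The roles of the seminorm $C^\alpha$ and of nonlinear space-time scaling are visible in \cite{CG2,Ci}. The last step combines Caffarelli's iteration \cite{Caf,Sw,DKM} with pointwise interpolation as in \cite{MS}. We do not consider estimates up to the boundary or the optimal value of $p_0$.

\section{Notation and Preliminaries}

We write $z=(x,t)$, $Q_r(z)=B_r(x)\times(t-r^2,t]$ and $Q_r=Q_r(0)$. The space $W^{2,1}_p$ consists of the functions with $u,u_t,Du,D^2u\in L^p$. The two cases are treated together. In the stationary case all functions are independent of $t$, integrals over $Q_r$ mean integrals over $B_r$, and $W^{2,1}_p$ means $W^{2,p}$.

For a symmetric matrix $X$ we denote its operator norm by $\|X\|$. Given $0<\lambda\le\Lambda$, we set
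\[
\Pm(X)=-\Lambda\Tr X^++\lambda\Tr X^-,\qquad \Pp(X)=-\Pm(-X).
\]
The operator $\Pm$ is concave and superadditive. Throughout, $F$ is continuous and
\begin{equation}\label{eq:F}
F(z,0)=0,\qquad \Pm(X-Y)\le F(z,X)-F(z,Y)\le\Pp(X-Y).
\end{equation}
We say that $F$ has \emph{oscillation at most $\eta$} if $|F(z,X)-F(z',X)|\le\eta\|X\|$ for all $z,z',X$. The Hamiltonians satisfy $H(0)=0$ and, for some $\kappa\ge1$,
\begin{equation}\label{eq:H}
\begin{gathered}
H(\xi)\ge\kappa^{-1}|\xi|^m,\qquad |H(\xi)-H(\xi')|\le\kappa(|\xi|+|\xi'|)^{m-1}|\xi-\xi'|,\\
sH(\xi/s)\ge H(\xi)+\kappa^{-1}(1-s)|\xi|^m\quad\mbox{for }0<s\le1 .
\end{gathered}
\end{equation}
This holds if $H$ is locally Lipschitz, positive away from $0$ and homogeneous of degree $m$. It also holds if $H$ is convex and comparable to $|\xi|^m$, since then $\xi\cdot DH-H=H^*(DH)\ge c|\xi|^m$, where $H^*$ is the Legendre transform. For $a>0$, the substitutions $F\mapsto a^{-1}F(z,aX)$ and $H\mapsto a^{-m}H(a\xi)$ preserve \eqref{eq:F}, \eqref{eq:H} and the oscillation of $F$. When the coefficients depend on $z$, we assume that for some modulus of continuity $\varpi$
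\begin{equation}\label{eq:cont}
|F(z,X)-F(z',X)|\le\varpi(|z-z'|)\|X\|,\qquad |H(z,\xi)-H(z',\xi)|\le\varpi(|z-z'|)|\xi|^m .
\end{equation}

We refer to \cite{CIL} for viscosity solutions. An inequality $|A|\le B$ holds in the viscosity sense if $u$ is a subsolution of $A-B=0$ and a supersolution of $A+B=0$.

\begin{definition}
A function $u$ is a \emph{regular solution} of a differential inequality in a cylinder $Q$ if the data, $u$ and $Du$ are continuous on $\overline Q$ and the inequality holds in the viscosity sense. It is a \emph{strong solution} if $u\in W^{2,1}_q(Q)$ and the inequality holds a.e.
\end{definition}

None of our constants depends on the moduli of continuity of $Du$ or of the source terms.

The next theorem collects standard results. See \cite{Caf,Es,CCKS} for the stationary case and \cite{Wa,CKS} for the parabolic case. For (a), one extends $g$ by zero and solves the Dirichlet problem in a larger cylinder.

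\begin{theorem}\label{th:Lp}
There is $p_0=p_0(n,\Lambda/\lambda)\ge N/2$, with $p_0<n$ in the stationary case and $p_0<n+1$ in the parabolic case, such that the following hold for $p_0<p<\infty$.

{\rm(a)} For each $g\in L^p(Q_4)$ there is $w$ with $w_t+\Pm(D^2w)=g$ a.e. in $Q_4$ and $\|w\|_{W^{2,1}_p(Q_4)}\le C\|g\|_{L^p(Q_4)}$.

{\rm(b)} If $g$ is continuous and $|v_t+F(z,D^2v)|\le g$ in $Q_4$ in the viscosity sense, then a H\"older norm of $v$ in $Q_3$ is at most $C(\sup_{Q_4}|v|+\|g\|_{L^p(Q_4)})$.

{\rm(c)} If $F$ is convex or concave in $X$ and satisfies \eqref{eq:cont}, then for $v\in W^{2,1}_p(Q_1)$
\[
\|v_t\|_{L^p(Q_{1/2})}+\|D^2v\|_{L^p(Q_{1/2})}\le C\Big(\osc_{Q_1}v+\|v_t+F(z,D^2v)\|_{L^p(Q_1)}\Big).
\]
The constants depend only on $n,p,\lambda,\Lambda$ and, in {\rm(c)}, on $\varpi$.
\end{theorem}

\begin{remark}\label{rem:p0}\rm
One can take $p_0\to N/2$ as $\Lambda/\lambda\to1$. Indeed, $\Pm$ and $F$ then differ from $-\lambda\Tr X$ by functions with small Lipschitz constant in $X$. For $p$ in a fixed compact subset of $(N/2,\infty)$, (a) and (c) therefore follow from the linear $L^p$ theory by contraction and absorption. Statement (b) follows from (a) by adding rescaled copies of the functions in Lemma \ref{lem:w}(i) and using the weak Harnack inequality.
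\end{remark}

We also need the $C^{1,\bar\alpha}$ estimate \cite{Caf,Wa}.

\begin{theorem}\label{th:C1}
There are $\bar\alpha,C>0$, depending only on $n,\lambda,\Lambda$, with the following property. If $F$ is independent of $z$ and $v$ is a viscosity solution of $v_t+F(D^2v)=0$ in $Q_2$ with $\osc_{Q_2}v\le1$, then there is $b\in\mathbb R^n$ such that $|b|\le C$ and $\osc_{Q_r}(v-b\cdot x)\le Cr^{1+\bar\alpha}$ for $r\le1$.
\end{theorem}

From now on $q\ge q_c$ and $p_0<q<\infty$. The Sobolev embeddings \cite[Chapter II]{LSU} give
\begin{equation}\label{eq:emb}
\|Dw\|_{L^{mq}(Q_4)}+\sup_{Q_r(z)\subset Q_4}r^{-\alpha}\osc_{Q_r(z)}w\le C\|w\|_{W^{2,1}_q(Q_4)} .
\end{equation}
Both embeddings are borderline when $q=q_c$.

\section{Existence of supersolutions to Pucci extremal equations}

\begin{lemma}\label{lem:w}
Let $g\ge0$ be continuous on $\overline Q_4$ and let $\delta>0$.

{\rm(i)} If $p>p_0$ and $\|g\|_{L^p(Q_4)}\le\delta$, there is $w\in C^\infty(\overline Q_3)$ with $w_t+\Pm(D^2w)\ge g$ and $|w|\le C\delta$ in $Q_3$.

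{\rm(ii)} For every $A\ge1$ there is $\delta_A>0$ such that, if $\|g\|_{L^q(Q_4)}\le\delta\le\delta_A$, there is $w\in C^\infty(\overline Q_3)$ with
\begin{equation}\label{eq:w}
w_t+\Pm(D^2w)\ge g+A|Dw|^m\quad\mbox{in }Q_3,\qquad \osc_{Q_r(z)}w\le C\delta r^\alpha\quad\mbox{for }Q_r(z)\subset Q_3 .
\end{equation}
The constant $C$ is independent of $g$, $\delta$ and $A$.
\end{lemma}

\begin{proof}
We begin with (ii). Let $g_0=g+\delta$. Given $g_j$, let $w_j$ be the function provided by Theorem \ref{th:Lp}(a), and put
\[
g_{j+1}=A\,2^{(j+1)(m-1)}|Dw_j|^m .
\]
By \eqref{eq:emb}, the numbers $a_j=\|g_j\|_{L^q(Q_4)}$ satisfy $a_0\le C\delta$ and $a_{j+1}\le CA2^{jm}a_j^m$. Since $m>2$, we have $2^{jm}4^{-j(m-1)}\le1$. Induction therefore gives $a_j\le4^{-j}a_0$ as soon as $CAa_0^{m-1}\le1/4$.

Thus $\hat w=\sum_jw_j$ converges in $W^{2,1}_q(Q_4)$ and has norm at most $C\delta$. By convexity,
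\[
A|D\hat w|^m\le A\sum_{j\ge0}2^{-j-1}|2^{j+1}Dw_j|^m=\sum_{j\ge1}g_j .
\]
Superadditivity of $\Pm$ now yields
\[
\hat w_t+\Pm(D^2\hat w)-A|D\hat w|^m\ge g+\delta\quad\mbox{a.e. in }Q_4 .
\]
The left side is a concave function of the derivatives of $\hat w$. We mollify $\hat w$ with a nonnegative kernel which uses only past times. By Jensen's inequality and the uniform continuity of $g$, a sufficiently fine mollification $w$ satisfies the first inequality in \eqref{eq:w}. The second follows from \eqref{eq:emb}.

For (i), we mollify $w_0$ in the same way and use $W^{2,1}_p\subset L^\infty$.
\end{proof}

\section{Maximal Regularity}

We first consider a subsolution and a supersolution which are uniformly close to each other. It is important that the constants do not depend on the viscosity $\nu$. Put $\beta=(1+\alpha)/2$, so that $\alpha<\beta<1$.

\begin{lemma}\label{lem:pair}
There are $\theta\in(0,1/4)$ and $h\in(0,1/(2\kappa))$, depending only on $n,m,\lambda,\Lambda,\kappa$, with the following property. Let $0<\nu\le1$, let $F$ have oscillation at most $h$, and let $H$ satisfy \eqref{eq:H}. Suppose that $V,W\in C(\overline Q_1)$ satisfy $0\le V\le W\le2$, $W-V\le h$ and, in the viscosity sense in $Q_1$,
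\begin{equation}\label{eq:VW}
\begin{split}
V_t+\nu F(z,D^2V)+H(DV)&\le h|DV|^m,\\
W_t+\nu F(z,D^2W)+H(DW)&\ge-h|DW|^m .
\end{split}
\end{equation}
Set $\ell=\max\{\theta^\beta,\theta^\alpha\nu^{1/(m-1)}\}$ and $\tau=\theta^m\ell^{1-m}$. Then
\[
\osc_{B_\theta\times(-\tau,0]}\frac{V+W}2\le\ell .
\]
\end{lemma}

\begin{proof}
Fix an integer $k\ge2$ with $\beta(1+1/k)<1$. Let $\zeta$ be the square of a smooth function, with $0\le\zeta\le1$, $\zeta=1$ on $\overline Q_{1/2}$, and $\zeta=0$ if $|x|\ge3/4$ or $t\le-3/4$. Then $|D\zeta|^2\le C\zeta$. We shall choose a large $M$, then a large $L$, and finally a small $h$. Constants $C,c$ never depend on $L,h,\nu$, and they do not depend on $M$ until $M$ has been fixed. Put $s=1-Mh\in[1/2,1)$ and
\[
\phi(x,y,t)=Lh\rho^\alpha+\rho^k,\qquad \rho=\frac{|x-y|}{h\zeta(x,t)} .
\]
We claim that
\begin{equation}\label{eq:claim}
sV(x,t)-W(y,t)\le\phi(x,y,t)\qquad\mbox{if }\zeta(x,t)>0,\ |y|\le1,\ t<0 .
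\end{equation}

{\bf Step 1.} The maximum point.

Suppose \eqref{eq:claim} is false. For small $\iota>0$, the function $\Phi=sV(x,t)-W(y,t)-\phi+\iota/t$ has a positive supremum. Consider the set where $\Phi$ is at least half of this supremum. There $\rho^k\le2$, so $d:=|x-y|$ satisfies
\begin{equation}\label{eq:d}
d\le2h\zeta(x,t).
\end{equation}
Since $sV\le W$ and $W$ is uniformly continuous, $d$ is bounded away from zero on this set, and hence so is $\zeta$. So is $|t|$. The supremum is therefore attained at an interior point $(x,y,t)$ with $x\ne y$. All quantities below are evaluated there.

Write $\phi=\psi(\ln d-\ln\zeta)$. Then $0<\psi''\le k\psi'$. Put $\xi=-D_y\phi$ and $\xi'=D_x\phi$. We have $|\xi|=\psi'/d$ and $\xi'=\xi-\psi'D\zeta/\zeta$. By \eqref{eq:d},
\begin{equation}\label{eq:first}
|\xi'-\xi|+|\phi_t|\le Ch|\xi| .
\end{equation}
In particular $|\xi|/2\le|\xi'|\le2|\xi|$ for small $h$. Next, $\psi'\ge\alpha Lh(d/h)^\alpha$ and $(1-\alpha)(m-1)=1$, so
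\begin{equation}\label{eq:lower}
|\xi|^{m-1}\ge(\alpha L)^{m-1}\frac hd .
\end{equation}
Let $e$ be a unit vector and $|\sigma|\le1/2$. In the direction $(e,(1+\sigma)e)$ of the variables $(x,y)$, the first derivative of $\ln d-\ln\zeta$ is bounded by $|\sigma|/d+C\zeta^{-1/2}$, and the second by $\sigma^2/d^2+C/\zeta$. Hence the second derivative of $\phi$ in this direction is at most
\[
C\psi'\Big(\frac{\sigma^2}{d^2}+\frac1\zeta\Big)\le C|\xi|\Big(\frac{\sigma^2}d+h\Big).
\]

We apply the parabolic theorem of sums \cite[Theorem 8.3]{CIL}. It gives $(a',\xi',X)$ in the closed parabolic superjet of $sV$ at $(x,t)$ and $(a,\xi,Y)$ in the closed parabolic subjet of $W$ at $(y,t)$. They satisfy $a'-a\ge\phi_t$, and ${\rm diag}(X,-Y)$ exceeds $D^2\phi$ by as little as we wish. Thus
\begin{equation}\label{eq:matrix}
X-(1+\sigma)^2Y\le C_1|\xi|\Big(\frac{\sigma^2}d+h\Big)I\qquad\mbox{for all }|\sigma|\le\frac12 .
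\end{equation}

{\bf Step 2.} Proof of \eqref{eq:claim}.

We multiply the first inequality in \eqref{eq:VW} by $s$ and subtract the second. Using \eqref{eq:first}, we get
\[
sH(\xi'/s)-H(\xi)+\nu\big(sF(x,t,X/s)-F(y,t,Y)\big)\le Ch|\xi|^m+Ch|\xi| .
\]
By \eqref{eq:H} and \eqref{eq:first},
\[
sH(\xi'/s)-H(\xi)\ge(cM-C)h|\xi|^m .
\]
By \eqref{eq:F} and the bound on the oscillation of $F$,
\[
sF(x,t,X/s)-F(y,t,Y)\ge\Pm(X-Y)-CMh\|X\| .
\]
We now fix $M$ so large that these three inequalities imply
\begin{equation}\label{eq:sum}
h|\xi|^m\le Ch|\xi|+\nu\big(C_2h\|X\|-\Pm(X-Y)\big).
\end{equation}

Taking $\sigma=0$ in \eqref{eq:matrix} shows that $E:=Y-X+C_1h|\xi|I\ge0$. Therefore
\[
\Pm(X-Y)\ge\lambda\Tr E-Ch|\xi| .
\]
For $0<\sigma\le1/2$, inequality \eqref{eq:matrix} with $\sigma$ and with $-\sigma$ shows that both $-(2\sigma+\sigma^2)Y$ and $(2\sigma-\sigma^2)Y$ are at most $E+C_1\sigma^2|\xi|d^{-1}I$. Thus $\sigma\|Y\|\le\Tr E+C_1\sigma^2|\xi|/d$. Since $\|X\|\le\|Y\|+\Tr E+C_1h|\xi|$, we obtain
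\[
\sigma\|X\|\le2\Tr E+C_1|\xi|\Big(\frac{\sigma^2}d+h\Big).
\]
Choose $\sigma=2C_2h/\lambda$, which is at most $1/2$ for small $h$. The terms with $\Tr E$ then cancel in \eqref{eq:sum}. Since $\nu\le1$ and $d\le2h$, what remains is
\[
|\xi|^{m-1}\le C\Big(1+\frac hd\Big)\le C'\frac hd .
\]
For $L$ large this contradicts \eqref{eq:lower}. We fix such an $L$, and \eqref{eq:claim} is proved.

{\bf Step 3.} Oscillation in space and time.

Let $\theta=h^{1+1/k}/2$ and $\mu=(2M+L+2)h$. If $x,y\in\overline B_\theta$ and $-1/4\le t<0$, then $\rho\le h^{1/k}$ and $\phi\le(L+1)h$. By \eqref{eq:claim} and $W-V\le h$, both $V(\cdot,t)$ and $W(\cdot,t)$ have oscillation at most $\mu$ on $\overline B_\theta$.

The definition of $\ell$ gives $\nu\tau\le\theta^2$ and $\tau\le\theta^{m-\beta(m-1)}\le\theta<1/4$. Put
\[
\Xi=\frac{\nu\mu}{\theta^2}+\Big(\frac\mu\theta\Big)^m .
\]
For $-\tau\le t_1<t_2<0$, consider $V-2\mu|x|^2/\theta^2-C_3\Xi t$ on $\overline B_\theta\times[t_1,t_2]$. Its maximum is not attained where $|x|=\theta$, because its value at $x=0$ is larger. If $C_3$ is large, \eqref{eq:VW} shows that the maximum is not attained where $|x|<\theta$ and $t>t_1$ either. It follows that
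\[
V(0,t_2)\le V(0,t_1)+\mu+C_3\Xi\tau .
\]
In the same way $W(0,t_2)\ge W(0,t_1)-\mu-C_3\Xi\tau$. Hence the oscillation of $(V+W)/2$ on $B_\theta\times(-\tau,0]$ is at most $C(\mu+\Xi\tau)$.

If $\mu\le\ell$, then $\Xi\tau\le\mu+\ell(\mu/\ell)^m\le2\mu$. Finally, $\mu/\theta^\beta\to0$ as $h\to0$, because $\beta(1+1/k)<1$. For small $h$ the oscillation is therefore at most $\theta^\beta\le\ell$.
\end{proof}

We next combine Lemmas \ref{lem:w} and \ref{lem:pair} to treat the inequality
\begin{equation}\label{eq:I}
|u_t+F(z,D^2u)+H(Du)|\le\eta|Du|^m+g\quad\mbox{in }Q_4 .
\end{equation}

\begin{prop}\label{prop:osc}
For every $\varepsilon\in(0,1]$ there are $\eta,\delta>0$, depending only on $\varepsilon,n,m,q,\lambda,\Lambda,\kappa$, with the following property. Let $F$ have oscillation at most $\eta$, let $g\ge0$ satisfy $\|g\|_{L^q(Q_4)}\le\delta$, and let $u$ be a regular solution of \eqref{eq:I}. Then
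\[
\osc_{Q_r(z)}u\le\varepsilon r^\alpha\qquad\mbox{for all }z\in Q_1,\ 0<r\le r_0 .
\]
The radius $r_0\in(0,1]$ depends only on the same constants and, in the parabolic case, on an upper bound for $\osc_{Q_2}u$.
\end{prop}

\begin{proof}
Replacing $u$ by $u/\varepsilon$ changes $\kappa$ to $\kappa\varepsilon^{1-m}$ and $g$ to $g/\varepsilon$. We may therefore assume $\varepsilon=1$. Let $\theta,h$ be as in Lemma \ref{lem:pair}, and let $\eta=2^{-m}h$.

{\bf Step 1.} Removing the source.

By \eqref{eq:H}, Young's inequality and convexity of $|\cdot|^m$, there is $A\ge1$ such that
\[
|H(\xi+\xi')-H(\xi)|+\eta|\xi+\xi'|^m\le h|\xi|^m+A|\xi'|^m\qquad\mbox{for all }\xi,\xi' .
\]
Let $w$ be given by Lemma \ref{lem:w}(ii) for this $A$. If a test function $\varphi$ touches $u-w$ from above, then $\varphi+w$ touches $u$ from above. Since $F(z,X+Y)\ge F(z,X)+\Pm(Y)$, inequality \eqref{eq:I} gives at the contact point
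\[
\varphi_t+F(z,D^2\varphi)+H(D\varphi)\le h|D\varphi|^m+A|Dw|^m+g-w_t-\Pm(D^2w)\le h|D\varphi|^m .
\]
The argument for $u+w$ is symmetric. Thus $u-w$ and $u+w$ satisfy the first and the second inequality in \eqref{eq:VW}, respectively, in $Q_3$ with $\nu=1$.

{\bf Step 2.} Iteration.

Fix $z_0=(x_0,t_0)\in Q_1$ and $R\in(\theta,1]$. Define $\omega_0=1+\osc_{Q_2}u$ and
\[
R_j=\theta^jR,\qquad \omega_j=\max\{\theta^{j\beta}\omega_0,R_j^\alpha\},\qquad T_j=R_j^m\omega_j^{1-m},\qquad \nu_j=\frac{T_j}{R_j^2}=\Big(\frac{R_j^\alpha}{\omega_j}\Big)^{m-1}\le1 .
\]
Let $K_j=B_{R_j}(x_0)\times(t_0-T_j,t_0]\subset Q_{R_j}(z_0)$. We show by induction that $\osc_{K_j}u\le\omega_j$. This is clear for $j=0$. Assume it for $j$, and define on $Q_1$
\[
U(x,t)=\frac{u(x_0+R_jx,t_0+T_jt)-\inf_{K_j}u}{\omega_j},\qquad
\tilde w(x,t)=\frac{w(x_0+R_jx,t_0+T_jt)-\inf_{K_j}w}{\omega_j}.
\]
Then $0\le U\le1$. By \eqref{eq:w}, $0\le\tilde w\le C\delta R_j^\alpha/\omega_j\le C\delta$. We take $\delta\le\delta_A$ so small that $C\delta\le h/2$.

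The functions $V=U-\tilde w+h/2$ and $W=U+\tilde w+h/2$ satisfy the hypotheses of Lemma \ref{lem:pair} with $\nu=\nu_j$ and with rescaled $F$ and $H$. Since $\beta>\alpha$, we have $\omega_{j+1}=\max\{\theta^\beta\omega_j,R_{j+1}^\alpha\}$. Hence the numbers in that lemma are $\ell=\omega_{j+1}/\omega_j$ and $\tau=T_{j+1}/T_j$. Its conclusion is $\osc_{K_{j+1}}u\le\omega_{j+1}$.

Every $r\in(0,1]$ equals $R_j$ for some $R$ and $j$. If $r\le r_0:=(\theta^\beta/\omega_0)^{1/(\beta-\alpha)}$, then $\theta^{j\beta}\omega_0\le(r/\theta)^\beta\omega_0\le r^\alpha$. In this case $\omega_j=r^\alpha$ and $K_j=Q_r(z_0)$, which proves the assertion.

{\bf Step 3.} In the stationary case $\omega_0$ is universally bounded.

We use a barrier from \cite{CDLP}. Since $h\le1/(2\kappa)$, the function $v=u-w$ satisfies
\[
\Pm(D^2v)+(2\kappa)^{-1}|Dv|^m\le0\quad\mbox{in }B_3 .
\]
For $x_0\in B_2$ put $\Psi(x)=K(r^\alpha+1-(1-r)^\alpha)$, where $r=|x-x_0|\le1$. If $0<r<1$ and $r_*=\min\{r,1-r\}$, then
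\[
\|D^2\Psi\|\le CKr_*^{-m'},\qquad |D\Psi|^m\ge(\alpha K)^mr_*^{-m'} .
\]
So for a large universal $K$, the function $v-\Psi$ has no local maximum where $0<r<1$. Its maximum over $\overline B_1(x_0)$ is not attained at $r=1$ either, because $v$ is Lipschitz and $\Psi$ has infinite slope there. The maximum is thus at $x_0$, and $v\le v(x_0)+2K$ in $\overline B_1(x_0)$. A chain of four such balls gives $\osc_{B_2}v\le8K$. Together with \eqref{eq:w}, this bounds $\osc_{B_2}u$.
\end{proof}

The following pointwise estimate is a known consequence of Caffarelli's method \cite{Caf,Sw,DKM,CKS}. We give the proof for completeness.

\begin{lemma}\label{lem:point}
Let $p>p_0$. There are $\eta_1,C>0$, depending only on $n,p,\lambda,\Lambda$, such that if $F$ has oscillation at most $\eta_1$ and $v$ is a regular solution of $|v_t+F(z,D^2v)|\le g$ in $Q_r(z_0)$, then
\[
|Dv(z_0)|\le C\Big(\frac1r\osc_{Q_r(z_0)}v+r\mathcal M\Big),\qquad
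\mathcal M:=\sup_{0<\rho\le r}\Big(\frac1{|Q_\rho|}\int_{Q_\rho(z_0)}g^p\Big)^{1/p}.
\]
\end{lemma}

\begin{proof}
Let $C_*$ be the constant of Theorem \ref{th:C1}. Fix $\vartheta\le1/4$ with $C_*(4\vartheta)^{1+\bar\alpha}\le\vartheta/4$. We claim that there are $\eta_1,\delta_1>0$ with the following property. If the inequality holds in $Q_4$, $\osc_{Q_4}v\le1$ and $\|g\|_{L^p(Q_4)}\le\delta_1$, then
\[
\osc_{Q_{4\vartheta}}(v-b\cdot x)\le\vartheta/2\quad\mbox{for some }|b|\le C_* .
\]
Otherwise there are counterexamples $v_j,F_j,g_j$, with $v_j(0)=0$, for which the oscillation of $F_j$ and $\|g_j\|_{L^p}$ tend to zero. By Theorem \ref{th:Lp}(b) and \eqref{eq:F}, along a subsequence $v_j\to v$ uniformly in $Q_3$, and $F_j$ converges locally uniformly to an operator $F_\infty$ independent of $z$. Let $w_j$ be given by Lemma \ref{lem:w}(i) for $g_j$, so that $w_j\to0$ uniformly. Then $v_j-w_j$ is a subsolution and $v_j+w_j$ is a supersolution of $v_t+F_j(z,D^2v)=0$. Hence $v_t+F_\infty(D^2v)=0$ in $Q_2$, and Theorem \ref{th:C1} gives a contradiction.

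Put $r_j=\vartheta^jr$ and $b_0=0$. We apply the claim repeatedly, after rescaling and subtracting linear functions. This produces vectors $b_j$ such that the numbers $e_j=r_j^{-1}\osc_{Q_{r_j}(z_0)}(v-b_j\cdot x)$ satisfy
\[
e_{j+1}\le\tfrac12e_j+Cr_j\mathcal M,\qquad |b_{j+1}-b_j|\le C(e_j+r_j\mathcal M).
\]
Thus $\sum_je_j\le2e_0+Cr\mathcal M$ and $b_j\to Dv(z_0)$. Summing the second inequality finishes the proof.
\end{proof}

We can now prove the main result. It allows an unbounded drift, which for $q=q_c$ lies in the critical space $L^N$.

\begin{theorem}\label{th:main}
Let $m>2$, $q\ge q_c$ and $p_0<q<\infty$. There is $\delta_0=\delta_0(n,m,q,\lambda,\Lambda,\kappa)>0$ with the following property. Suppose that $F$ satisfies \eqref{eq:F}, that $H(z,\cdot)$ satisfies \eqref{eq:H} for every $z$, and that \eqref{eq:cont} holds. Let $f,\gamma\ge0$ and $G:=f+\gamma^{m'}\in L^q(Q_2)$. Let $\rho\in(0,1]$ be such that
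\begin{equation}\label{eq:small}
\rho^{m'-N/q}\|G\|_{L^q(Q_\rho(z))}\le\delta_0\qquad\mbox{for all }z\in Q_1 .
\end{equation}
Then every strong or regular solution $u$ of
\begin{equation}\label{eq:ineq}
|u_t+F(z,D^2u)+H(z,Du)|\le\gamma|Du|+f\quad\mbox{in }Q_2
\end{equation}
satisfies
\begin{equation}\label{eq:est1}
\||Du|^m\|_{L^q(Q_1)}\le C .
\end{equation}
For strong solutions, $\|u_t+F(z,D^2u)\|_{L^q(Q_1)}\le C$ as well. If in addition $F$ is convex or concave in $X$, then
\begin{equation}\label{eq:est2}
\|u_t\|_{L^q(Q_{1/2})}+\|D^2u\|_{L^q(Q_{1/2})}\le C .
\end{equation}
The constant $C$ depends only on $n,m,q,\lambda,\Lambda,\kappa,\varpi,\rho$ and, in the parabolic case, on an upper bound for $\osc_{Q_2}u$.
\end{theorem}

If $q>q_c$, then $m'-N/q>0$, so \eqref{eq:small} holds with $\rho$ depending on $G$ only through $\|G\|_{L^q(Q_2)}$. If $q=q_c$, it holds with one $\rho$ for any family of data for which $G^q$ is uniformly integrable.

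\begin{proof}
{\bf Step 1.} Regular solutions of \eqref{eq:I}.

Fix $p\in(p_0,q)$. Let $\varepsilon>0$ be a number to be chosen below. Let $\eta,\delta,r_0$ be given by Proposition \ref{prop:osc}, where we may assume $\eta\le\min\{\eta_1,1\}$ and $\delta\le1$. Let $u$ be as in that proposition. Since $Du$ is continuous, $u$ is a regular solution of
\[
|u_t+F(z,D^2u)|\le g_*:=(\kappa+1)|Du|^m+g .
\]
Take $1/2\le R<R'\le1$ and put $d=\min\{R'-R,r_0\}$. For $z\in Q_R$ we have $Q_d(z)\subset Q_{R'}$. Define
\[
\mathcal M(z)=\sup_{0<r\le d}\Big(\frac1{|Q_r|}\int_{Q_r(z)}g_*^p\Big)^{1/p}.
\]
Lemma \ref{lem:point} and Proposition \ref{prop:osc} give
\[
|Du(z)|\le C\big(\varepsilon r^{1-m'}+r\mathcal M(z)\big)\qquad\mbox{for }0<r\le d .
\]
Choosing $r=\min\{d,(\varepsilon/\mathcal M(z))^{1/m'}\}$, we obtain
\[
|Du(z)|^m\le C\varepsilon^{m-1}\mathcal M(z)+Cd^{-m'} .
\]
Since $q>p$, the maximal function theorem gives $\|\mathcal M\|_{L^q(Q_R)}\le C\|g_*\|_{L^q(Q_{R'})}$. Hence $\Theta(R):=\||Du|^m\|_{L^q(Q_R)}$ satisfies
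\[
\Theta(R)\le C_0\varepsilon^{m-1}\Theta(R')+Cr_0^{-m'}(R'-R)^{-m'},
\]
where $C_0$ does not depend on $\varepsilon$. We fix $\varepsilon$ so that $C_0\varepsilon^{m-1}\le1/2$. This also fixes $\eta$ and $\delta$. As $\Theta(1)<\infty$, the standard iteration lemma \cite[Lemma 6.1]{Gi} yields
\begin{equation}\label{eq:loc}
\||Du|^m\|_{L^q(Q_{1/2})}\le Cr_0^{-m'} .
\end{equation}

{\bf Step 2.} Strong solutions of \eqref{eq:I}.

Suppose that $u$ is a strong solution of \eqref{eq:I} with $\|g\|_{L^q(Q_4)}\le\delta/2$. Take $u_j\in C^\infty(\overline Q_4)$ converging to $u$ in $W^{2,1}_q(Q_4)$. Each $u_j$ is a regular solution of \eqref{eq:I} with the continuous source
\[
g_j=\big(|\partial_tu_j+F(z,D^2u_j)+H(Du_j)|-\eta|Du_j|^m\big)^+ .
\]
By \eqref{eq:emb}, $u_j\to u$ uniformly, $Du_j\to Du$ in $L^{mq}$, and $g_j$ converges in $L^q$ to a function between $0$ and $g$. Step 1 applies to $u_j$ for large $j$, so \eqref{eq:loc} holds for $u$.

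{\bf Step 3.} Reduction of \eqref{eq:ineq} to \eqref{eq:I}.

By Young's inequality, $\gamma|Du|\le\frac\eta2|Du|^m+C\gamma^{m'}$. Choose $r\le\rho/4$, depending only on $\rho$, $\varpi$ and $\eta$, such that $\varpi\le\eta/2$ on $[0,{\rm diam}\,Q_{4r}]$. For $z_0\in Q_1$, we replace $H(z,\cdot)$ by $H(z_0,\cdot)$ in $Q_{4r}(z_0)$, at the cost of $\frac\eta2|Du|^m$. The function
\[
r^{-\alpha}u(x_0+rx,t_0+r^2t)
\]
then solves \eqref{eq:I}, with rescaled $F$ and $H$, where $F$ has oscillation at most $\eta$ and
\[
\|g\|_{L^q(Q_4)}\le Cr^{m'-N/q}\|G\|_{L^q(Q_{4r}(z_0))}\le C\delta_0 .
\]
We choose $\delta_0$ so that $C\delta_0\le\delta/2$. Then \eqref{eq:loc} applies, and covering $Q_1$ by finitely many cylinders $Q_{r/2}(z_0)$ proves \eqref{eq:est1}.

By \eqref{eq:small} and a covering, $\|G\|_{L^q(Q_1)}\le C$. The bound for $u_t+F(z,D^2u)$ now follows from \eqref{eq:ineq} and \eqref{eq:est1}. Finally, \eqref{eq:est2} follows from Theorem \ref{th:Lp}(c). In the stationary case $\osc_{B_1}u$ is controlled by \eqref{eq:est1}, because $mq>n$.
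\end{proof}

\begin{remark}\label{rem:linear}\rm
If $F(z,X)=-\Tr(a(z)X)$ with $a$ continuous, Theorem \ref{th:main} holds for every finite $q\ge q_c$. Near a given point, a linear change of the space variables makes the ellipticity ratio as close to $1$ as we wish, and it preserves \eqref{eq:H} with a new $\kappa$. Since $q_c>N/2$, Remark \ref{rem:p0} gives $p_0<q_c$ in the new variables. It remains to apply the theorem in small cylinders and to use a covering.
\end{remark}

\begin{remark}\label{rem:sharp}\rm
Some restriction on $q$ in terms of the ellipticity is necessary. Consider the stationary case. Put $a=(n-1)\lambda/\Lambda$ and suppose that
\[
q_c\le q<\frac n{1+a}.
\]
For any given $q\in[q_c,n)$ this holds when $\Lambda/\lambda$ is large. It implies $a(m-1)<1$. For $\sigma>0$, let $u_\sigma$ be the radial function with $u_\sigma(0)=0$ and
\[
-u_\sigma'(r)=v(r)=\big(cr+\sigma r^{a(m-1)}\big)^{-\frac1{m-1}},\qquad c=\frac{m-1}{\Lambda(1-a(m-1))}.
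\]
Since $v>0$ and $v'<0$, for $x\ne0$ we have
\[
\Pm(D^2u_\sigma)+|Du_\sigma|^m=\Lambda v'+\Lambda a\frac vr+v^m=0 .
\]
Moreover $\|D^2u_\sigma\|=O(r^{-1-a})$ at the origin, so $u_\sigma\in W^{2,q}(B_2)$ is a strong solution with $f=0$. The functions $u_\sigma$ are uniformly bounded. As $\sigma\downarrow0$, however, $|Du_\sigma|^m$ increases to $(c|x|)^{-m'}\notin L^q(B_1)$. Thus \eqref{eq:est1} fails.

Likewise, for $q=q_c$ the constant cannot depend on $f$ only through its norm, even for the Laplacian. This was shown in \cite{CG1} by smoothing the stationary singular solution $c|x|^\alpha$ at the origin.
\end{remark}

\end{document}
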